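# Overflow decay rates in queueing networks of arbitrary topology and under generalized processor sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies overflow at a given queue of a fluid network. The routing matrix is arbitrary, feedback is allowed, and links at which traffic leaves the network may serve any number of classes by priority or by generalized processor sharing (GPS). For nonnegatively correlated Gaussian inputs we give a formula for the many-sources decay rate that involves a single time scale and a finite-dimensional concave maximization. The formula is always a lower bound, and the true decay rate exceeds it by at most a factor that does not depend on the network. This factor is 1 for Brownian motion, 1.02 for fractional Brownian motion with $H\ge 1/2$, and 1.09 for the Gaussian counterpart of any M/G/∞ input. For independent short-range dependent sources, not necessarily Gaussian, we obtain the exact large-buffer exponent of every queue. In particular this determines the exponent for GPS with any number of classes. If negative correlations are allowed, computing the decay rate is NP-hard.

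## 1. Introduction

Links in a communication network are commonly dimensioned so that their buffers overflow only rarely. For an isolated link the calculation is well understood. Let $n$ i.i.d. Gaussian sources, with mean rate $\mu$ and variance function $v(\cdot)$, share a link of rate $nc$. The probability that the buffer content exceeds $nb$ decays exponentially in $n$, at rate

$$\inf_{t>0}\frac{(b+(c-\mu)t)^2}{2v(t)};\tag{1}$$

see [1, 3]. The formula covers short-range and long-range dependent traffic, and it is easy to use because it contains only one time scale.

Inside a network, the traffic offered to a queue has been reshaped upstream, and its service rate may depend on other classes. Mandjes and van Uitert [18] sought an analogue of (1) for this situation, with general topologies and GPS as the eventual aim. For two queues in tandem, and for two priority classes, they found a lower bound on the decay rate and conditions for its tightness. These conditions can fail, for instance for fractional Brownian motion (fBm). The tandem was analyzed further in [16, 17], and bounds for GPS appear in [13, 19]. Zubeldia and Mandjes [27] extended the lower bound to acyclic networks. Their bound is an inf–sup over two time variables for each directed path into the queue, and it is tight under additional conditions.

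Similar gaps exist for large buffers and short-range dependent traffic. Chang [5] found the exponents for intree networks. For general routing there are variational characterizations [15] and bounds [20], and reflected Brownian motion has been solved in two dimensions [7]. For GPS the exponent is known for two classes [2]. Zhang [26] obtained upper and lower bounds for more classes, but was able to match them only for two.

We show that one time scale suffices for any topology. For a queue $i$ we define an explicit polytope $W$ in terms of the routing matrix. With $d$ the vector of net drain rates and $V(t)$ the covariance matrix of the input over a period $t$, put

$$J_0(b):=\inf_{t>0}\,\sup_{w\in W}\frac{(b+t\,w\cdot d)_+^2}{2\,w^{\mathrm T}V(t)w}.\tag{2}$$

Here $0/0=0$, and $a/0=\infty$ for $a>0$. The main results are as follows.

* For nonnegatively correlated Gaussian inputs the decay rate lies between $J_0(b)$ and $\kappa J_0(b)$ (Theorems 3.3 and 3.5). There are no tightness conditions. The constant $\kappa$ depends only on the variance functions, and not on the size or topology of the network, the link rates, the weights or $b$. It equals 1 for Brownian motion, is below 1.02 for fBm with $H\ge1/2$, and is below 1.09 for M/G/∞ inputs (Section 4).
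* For independent short-range dependent sources the large-buffer exponent is exactly the value of a convex program with one variable per queue (Theorem 5.1). For GPS this closes, in the fluid setting, the gap left in [26] (Corollary 5.2).
* The sign condition cannot be dropped: without it the problem is NP-hard, even for Brownian inputs in a tree (Proposition 3.8).

The difficulty in a network is that upstream queues can be filled at different times and then released together. Our main observation (Lemma 3.2) is that the content of a queue is nevertheless controlled by *one window of input per queue, all windows having the same length*. The windows may be located anywhere in the past. For nonnegatively correlated inputs it is cheapest to align them, and this gives (2).

The lemma has deterministic antecedents. For one upstream link it amounts to the fact that a constant-rate server preserves arrival envelopes [14]. For GPS it is related to the service curves of Parekh and Gallager [23] and of Burchard and Liebeherr [4]. Its proof is a monotonicity argument in the spirit of [12]. Bracketing a decay rate between the cost of an endpoint and the cost of a straight line goes back to Norros' study of busy periods [21].

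Two limitations should be stated at the outset. For non-Brownian Gaussian inputs the many-sources result is a two-sided estimate, not an identity. Also, interior links carry a single class with proportional routing, so priority and GPS are allowed only at links whose output leaves the network.

Section 2 describes the model. Section 3 proves the bounds, and Section 4 evaluates $\kappa$ for the standard inputs. Section 5 treats large buffers and non-Gaussian sources. Three technical proofs are given in the Appendix.

## 2. Model and preliminaries

Time runs over $(-\infty,0]$. We write $f(s,t):=f(t)-f(s)$, and $\mathbf 1$ for the vector of ones. Inequalities between vectors hold componentwise. Let $\Omega$ be the Banach space of continuous $\omega:(-\infty,0]\to\mathbb R^K$ with $\omega(0)=0$ and $\omega(t)/t\to0$ as $t\to-\infty$, with norm $\sup_t\max_j|\omega_j(t)|/(1+|t|)$.

**2.1. Network model.** A network of $K$ queues is given by a nonnegative matrix $P=(p_{jk})$ with row sums at most 1, and a vector $d\in\mathbb R^K$. The centered input is a path $\omega\in\Omega$, and the *net input* is $\xi(t):=\omega(t)-dt$. The contents $Q\ge0$ and the cumulative unused capacities $Y$ are continuous, $Y$ is nondecreasing, and

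$$Q(s,t)=\xi(s,t)+Y(s,t)-P^{\mathrm T}Y(s,t),\qquad Y_j\text{ is constant on intervals where }Q_j>0.\tag{3}$$

This is the Skorokhod problem of Harrison and Reiman [11]. With $\mu_j$ the mean external input rates, it describes the following systems.

1. *Constant-rate links with routing.* Link $j$ has rate $c_j$ and sends a fraction $p_{jk}$ of its output to link $k$. Its output in $(s,t]$ is $c_j(t-s)-Y_j(s,t)$, so $d=(\mathrm{Id}-P^{\mathrm T})c-\mu$.
2. *Priority.* Capacity not used by class $j$ passes to class $j+1$. Thus $p_{j,j+1}=1$, $d_1=c-\mu_1$, and $d_j=-\mu_j$ for $j>1$.
3. *GPS.* Capacity not used by a class is redistributed according to weights $\phi_k>0$ with sum 1. Thus $p_{jk}=\phi_k$ and $d_j=\phi_jc-\mu_j$.

A network of the first kind may feed links of the other two kinds. We call a network *open* if $P$ has spectral radius less than 1 and $(\mathrm{Id}-P^{\mathrm T})^{-1}d$ is strictly positive; the latter is the usual stability condition. Fix the queue $i$ of interest. GPS links that do not contain $i$ have no influence on it and are deleted.

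**Assumption 2.1.** *One of the following holds.*

(O) *The network is open.*

(G) *There is a set $C\ni i$ of at least two queues with $p_{jk}=\phi_k>0$ for $j,k\in C$, where $\sum_{k\in C}\phi_k=1$, and the merged network is open. The merged network is obtained by replacing $C$ by one queue, which has net input $\sum_{j\in C}\xi_j$, receives the fraction $\sum_{j\in C}p_{kj}$ from each $k\notin C$, and has a zero row in the routing matrix.*

In case (G) the merged network determines the queues outside $C$ and the total content $Z$ of $C$. The individual contents in $C$ are obtained from the net inputs $\xi_j-\sum_{k\notin C}p_{kj}Y_k$ by the GPS map, started at a time when $Z=0$. We use the following properties of this map, which allows signed input; see [9] and [24, Theorem 1.3 and Section 3].

* It assigns a unique continuous path to every initial state and continuous net input, and on compact intervals it is Lipschitz in these data.
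* The sum of the contents is the one-dimensional reflection of the summed net input.
* Equation (3) holds on every compact interval on which this sum is positive.

**Proposition 2.2.** *In an open network, for each $\omega\in\Omega$, the contents of the system started empty at time $-r$ converge as $r\to\infty$ to a solution of (3) on $(-\infty,0]$. In this solution every queue is empty at arbitrarily remote times. In both cases of Assumption 2.1, the map $q(\omega):=Q_i(0)$ is continuous on $\Omega$.*

Results of this type are known [12, 15]; a short proof is in the Appendix. For an input $X$ with stationary increments, $q(X)$ is the steady-state content of queue $i$. By construction,

$$q(\omega(b\,\cdot)/b)=q(\omega)/b,\qquad b>0.\tag{4}$$

**2.2. Gaussian sources.** For $\ell=1,\dots,N$, let $A_\ell$ be a real centered Gaussian process with continuous paths and stationary increments. We assume that its variance function satisfies $v_\ell(t)>0$ for $t>0$, and $v_\ell(t)=o(t^\alpha)$ as $t\to\infty$ for some $\alpha<2$.

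**Assumption 2.3.** *The input is $X=X^1+\dots+X^N$, where the $X^\ell$ are independent, centered, continuous Gaussian processes in $\mathbb R^K$ with*

$$\operatorname{Cov}(X^\ell_j(s),X^\ell_k(t))=\Sigma^\ell_{jk}\operatorname{Cov}(A_\ell(s),A_\ell(t)).$$

*Each $\Sigma^\ell$ is positive semidefinite and has nonnegative entries.*

This includes independent sources with different variance functions, each of which may be spread over several queues. The matrix in (2) is $V(t):=\sum_\ell v_\ell(t)\Sigma^\ell$.

The accuracy of (2) will be measured by the following constant. For a real process $A$ with variance function $v$, put

$$\kappa(v):=\sup_{t>0}\ v(t)\,\inf\bigl\{\mathbb E\zeta^2:\ \mathbb E[\zeta A(0,s)]\ge s/t\text{ for all }s\in[0,t]\bigr\}.\tag{5}$$

Here $\zeta$ ranges over the closed linear span of $A$. By projection, any square-integrable $\zeta$ may be used to bound the infimum. Thus $\kappa(v)$ compares the cost of staying above a line with the cost of reaching its endpoint. We set $\kappa:=\max_\ell\kappa(v_\ell)$.

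**2.3. Sample-path large deviations.** The paths of $X$ lie in $\Omega$ [1]. Define

$$I(f):=\inf\{\tfrac12\mathbb E\zeta^2:\ f(t)=\mathbb E[\zeta X(t)]\text{ for all }t\le0\},\qquad\inf\emptyset=\infty.$$

**Theorem 2.4** (Generalized Schilder [8]). *As $\varepsilon\downarrow0$, the processes $\varepsilon X$ satisfy a large deviations principle (LDP) in $\Omega$ with speed $\varepsilon^{-2}$ and good rate function $I$.*

In the many-sources scaling the input is the sum of $n$ independent copies of $X$, and $d$ is replaced by $nd$. The content $Q_{i,n}$ of queue $i$ is then distributed as $nq(n^{-1/2}X)$. We write $J_-(b)$ and $J_+(b)$ for the lower and upper limits of $-n^{-1}\log\mathbb P(Q_{i,n}>nb)$, and $J(b)$ when they agree.

**2.4. Constant inputs.** Define

$$W:=\{w\in\mathbb R_+^K:\ w_i=1,\ w_j\le(Pw)_j\text{ for }j\ne i\},\qquad g(x):=\min_{w\in W}w\cdot x.\tag{6}$$

Let $h_j$ be the probability that the Markov chain with transition matrix $P$, started at $j$, ever visits $i$. Then $h_i=1$, $h_j=(Ph)_j$ for $j\ne i$, and $(Ph)_i\le1$.

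Under Assumption 2.1, the matrix $P$ with row $i$ set to zero has spectral radius less than 1. Iterating the inequalities in (6) therefore gives $w\le h$. So $W$ is a compact polytope containing $h$. We write $\mathcal W$ for the polyhedral cone generated by $W$.

The number $g(x)$ is the growth rate of queue $i$ under constant net input rates $x$, as in the bottleneck analysis of [6]. We need only the following duality.

**Lemma 2.5.** *If $m\in\mathbb R_+^K$ satisfies*

$$m_j\ge-x_j+(P^{\mathrm T}m)_j\quad\text{for all }j\ne i,\tag{7}$$

*then $x_i-(P^{\mathrm T}m)_i\le g(x)$. Equality holds for some such $m$ with $m_i=0$.*

*Proof.* For $w\in W$, (7) gives

$$w\cdot x\ge x_i-(P^{\mathrm T}m)_i+m_i(Pw)_i+\sum_{k\ne i}m_k\bigl((Pw)_k-w_k\bigr)\ge x_i-(P^{\mathrm T}m)_i.$$

Maximizing the last expression over $m\ge0$, subject to (7) and $m_i=0$, is the linear program dual to (6). Strong duality gives the second claim. ∎

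## 3. Analysis

Assumptions 2.1 and 2.3 are in force. Lemmas 3.2 and 3.4 are deterministic and use only Assumption 2.1.

**3.1. Decay rate of the overflow probability.** Put $\mathcal J(b):=\inf\{I(f):q(f)\ge b\}$. Since $q$ is continuous, Theorem 2.4 gives

$$\mathcal J(b)\le J_-(b)\le J_+(b)\le\inf\{I(f):q(f)>b\}\le\mathcal J(b+).\tag{8}$$

**Proposition 3.1.** *The limit $J(b)$ exists for all but countably many $b>0$. If $v_\ell(t)=t^{2H}$ for all $\ell$, then it exists for every $b$, $J(b)=b^{2-2H}J(1)$, and*

$$\lim_{b\to\infty}-b^{2H-2}\log\mathbb P(q(X)>b)=J(1).$$

*Proof.* The function $\mathcal J$ is monotone, so the first claim follows from (8). In the self-similar case, replacing $f$ by $bf(\cdot/b)$ multiplies $q$ by $b$ and $I$ by $b^{2-2H}$. Hence $\mathcal J(b)=b^{2-2H}\mathcal J(1)$, which has no jumps. Finally, (4) shows that $q(X)/b$ is distributed as $q(b^{H-1}X)$, and Theorem 2.4 applies. ∎

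**3.2. Lower bound on the decay rate.** The next lemma is the key step.

**Lemma 3.2.** *Let $\omega\in\Omega$ be uniformly continuous, and let*

$$x_j(t):=\sup_{u\le0}\xi_j(u-t,u)$$

*be the largest net input to queue $j$ in a window of length $t$. If $q(\omega)>0$, then $q(\omega)\le g(x(t))$ for some $t>0$.*

*Proof.* By uniform continuity, $x(\cdot)$ is finite and continuous. Let $-t<0$ be the last time at which queue $i$ is empty.

*Case* (O). Define

$$m_j:=\inf_{u\le-t}Y_j(u,u+t)\ge0.$$

Fix $j$ and $u\le-t$, and let $s\le u$ be the last time up to $u$ at which queue $j$ is empty. Then $Y_j(s)=Y_j(u)$ and $Y_j(s+t)\le Y_j(u+t)$. By (3), and because $Q_j(s)=0$,

$$Y_j(u,u+t)\ge Y_j(s,s+t)=Q_j(s,s+t)-\xi_j(s,s+t)+\sum_kp_{kj}Y_k(s,s+t)\ge-x_j(t)+(P^{\mathrm T}m)_j.\tag{9}$$

Taking the infimum over $u$ shows that $m$ satisfies (7) with $x=x(t)$. Since $Y_i$ is constant on $[-t,0]$, Lemma 2.5 gives

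$$Q_i(0)=\xi_i(-t,0)-\sum_kp_{ki}Y_k(-t,0)\le x_i(t)-(P^{\mathrm T}m)_i\le g(x(t)).$$

*Case* (G). Let $-T\le-t$ be the last zero of $Z$. Take $T'\in(0,T)$, and put $t':=\min(t,T')$ and $\eta:=Z(-T')$. Then (3) holds for all queues on $[-T',0]$, and $Q_i(-t')\le\eta$.

Define $m_j$ as before with window length $t'$, but for $j\in C$ restrict $u$ to $[-T',-t']$. For $j\notin C$, (9) is unchanged, since $p_{kj}=0$ for $k\in C$. For $j\in C$, let $s$ be the last zero of $Q_j$ in $[-T',u]$, or $s=-T'$ if there is none. Then $Q_j(s)\le\eta$, so (9) holds with an additional term $-\eta$.

Thus $m$ satisfies (7) with $x=x(t')+\eta\mathbf 1$, and

$$Q_i(0)\le\eta+x_i(t')-(P^{\mathrm T}m)_i\le g(x(t')+\eta\mathbf 1).$$

Let $T'\uparrow T$. Then $\eta\to0$ and $t'\to t$. ∎

Write $J_0(b,t)$ for the supremum over $w$ in (2).

**Theorem 3.3.** *For every $b>0$, $J_-(b)\ge J_0(b)$.*

*Proof.* Let $I(f)<\infty$ and $q(f)\ge b$. By Cauchy–Schwarz, $|f_j(s,s+\delta)|^2\le2I(f)V_{jj}(\delta)$, so $f$ is uniformly continuous. Take $t$ from Lemma 3.2. For every $w\in W$,

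$$b+t\,w\cdot d\le\sup_{u_1,\dots,u_K\le0}\ \sum_jw_jf_j(u_j-t,u_j).\tag{10}$$

Two increments of $A_\ell$ over intervals of length $t$ have covariance at most $v_\ell(t)$. The numbers $w_jw_k\Sigma^\ell_{jk}$ are nonnegative. Hence, whatever the $u_j$,

$$\operatorname{Var}\Bigl(\sum_jw_jX_j(u_j-t,u_j)\Bigr)\le\sum_\ell\sum_{j,k}w_jw_k\Sigma^\ell_{jk}v_\ell(t)=w^{\mathrm T}V(t)w.$$

By Cauchy–Schwarz, the right side of (10) is at most $(2I(f)\,w^{\mathrm T}V(t)w)^{1/2}$. Therefore $I(f)\ge J_0(b,t)$, and (8) completes the proof. ∎

**3.3. Upper bound on the decay rate.** We next show that an input which stays above a straight line forces overflow, whatever the initial contents.

**Lemma 3.4.** *Let $\omega\in\Omega$, $t>0$ and $x\in\mathbb R^K$. If $\xi(-t,-t+s)\ge(s/t)x$ for all $s\in[0,t]$, then $q(\omega)\ge g(x)$.*

*Proof.* We first prove a slightly more general estimate. Suppose that (3) holds on $[a,a+\tau]$, and that $\xi(a,a+s)\ge sr-\varepsilon\mathbf 1$ for $s\in[0,\tau]$, where $r\in\mathbb R^K$ and $\varepsilon\ge0$. We claim that

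$$Q_i(a+\tau)\ge\tau g(r)-K\varepsilon.\tag{11}$$

Take $m$ attaining equality in Lemma 2.5 for $r$, with $m_i=0$. Put

$$E_j:=\max_{0\le s\le\tau}\bigl(Y_j(a,a+s)-sm_j\bigr)\ge0,$$

so that $E_i=Y_i(a,a+\tau)$. Let $j\ne i$. If $Y_j(a,a+s)>0$, there is a last $s'\in[0,s]$ with $Q_j(a+s')=0$. By (3) and (7),

$$Y_j(a,a+s)=Y_j(a,a+s')\le s'\bigl(-r_j+(P^{\mathrm T}m)_j\bigr)+\varepsilon+(P^{\mathrm T}E)_j\le sm_j+\varepsilon+(P^{\mathrm T}E)_j.$$

Hence $E_j\le\varepsilon+(P^{\mathrm T}E)_j$. Multiply by $h_j$ and sum over $j\ne i$. Since $(Ph)_k=h_k\le1$ for $k\ne i$, and $(Ph)_i\le1$, this yields

$$(P^{\mathrm T}E)_i\le E_i+(K-1)\varepsilon.$$

By (3) again,

$$Q_i(a+\tau)\ge\tau r_i-\varepsilon+E_i-\tau(P^{\mathrm T}m)_i-(P^{\mathrm T}E)_i\ge\tau g(r)-K\varepsilon,$$

which is (11). In case (O), the lemma follows with $r=x/t$ and $\varepsilon=0$.

In case (G) we may assume $g(x)>0$. Any weight vector (6) of the merged network, extended by the value 1 on $C$, belongs to $W$. So (11), applied to the merged network, gives $Z(-t+s)\ge(s/t)g(x)>0$ for $s\in(0,t]$. Consequently (3) holds on $[-t+\delta,0]$ for every $\delta\in(0,t)$. Apply (11) on this interval, with $r=x/t$ and $\varepsilon=\max_j(\xi_j(-t,-t+\delta)-\delta r_j)$, and let $\delta\downarrow0$. ∎

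**Theorem 3.5.** *If $\kappa<\infty$, then for every $b>0$,*

$$J_0(b)\le J_-(b)\le J_+(b)\le\kappa J_0(b).$$

*Proof.* Only the last inequality remains. Optimizing along the rays of $\mathcal W$ shows that

$$J_0(b,t)=\sup_{z\in\mathcal W}\Bigl(z_ib+t\,z\cdot d-\tfrac12z^{\mathrm T}V(t)z\Bigr).\tag{12}$$

Suppose that this is finite. A quadratic function that is bounded above on a polyhedron attains its supremum (the Frank–Wolfe theorem), so there is a maximizer $z$. The derivative at $z$ is nonpositive in every direction $w\in W$, and is zero in the direction $z$. These two facts read

$$g(V(t)z-td)\ge b,\qquad J_0(b,t)=\tfrac12z^{\mathrm T}V(t)z.\tag{13}$$

Fix $\kappa'>\kappa$, and let $\sigma_\ell^2:=z^{\mathrm T}\Sigma^\ell z$. If $\sigma_\ell=0$, then $\Sigma^\ell z=0$, and we put $\zeta_\ell:=0$.

Otherwise $A:=z\cdot X^\ell/\sigma_\ell$ is a copy of $A_\ell$. By (5) and stationarity of the increments, its closed linear span contains a $\zeta$ with $\mathbb E\zeta^2\le\kappa'/v_\ell(t)$ and $\mathbb E[\zeta A(-t,-t+s)]\ge s/t$ for $s\in[0,t]$. Assumption 2.3 implies

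$$\mathbb E[\zeta X^\ell(u)]=\sigma_\ell^{-1}\,\mathbb E[\zeta A(u)]\;\Sigma^\ell z.$$

Put $\zeta_\ell:=\sigma_\ell v_\ell(t)\zeta$.

Now let $f(u):=\mathbb E[(\sum_\ell\zeta_\ell)X(u)]$. Since $\Sigma^\ell z\ge0$ and the $X^\ell$ are independent,

$$f(-t,-t+s)\ge\frac st\,V(t)z\quad(0\le s\le t),\qquad I(f)\le\frac{\kappa'}2\sum_\ell\sigma_\ell^2v_\ell(t)=\kappa'J_0(b,t).$$

By Lemma 3.4 and (13), $q(f)\ge b$. Thus $\mathcal J(b)\le\kappa J_0(b,t)$ for all $b$ and $t$.

Apply this at $(\rho b,\rho t)$ with $\rho>1$. By (8) and (2),

$$J_+(b)\le\kappa J_0(\rho b,\rho t)\le\kappa\rho^2\,\max_\ell\frac{v_\ell(t)}{v_\ell(\rho t)}\,J_0(b,t).$$

Let $\rho\downarrow1$ and minimize over $t$. ∎

**3.4. Some remarks.** For fixed $t$, (12) is a concave quadratic program in $K$ variables. Each $w\in W$ describes an isolated queue, with input $w\cdot X$ and drain rate $w\cdot d$. The maximization selects, at each time scale, the one that gives the best guarantee.

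**Remark 3.6.** For constant-rate links, $w=h$ gives the queue obtained by making all other links infinitely fast. Theorem 3.3 therefore shows that dimensioning a link by (1), ignoring all queueing elsewhere, is conservative in every such network.

**Remark 3.7.** For the tandem of [18] we have $d=(c_1,c_2-c_1)$ and $W=[0,1]\times\{1\}$. With $t_0:=b/(c_1-c_2)$,

$$J_0(b)=\inf_{t\ge t_0}\frac{(b+c_2t)^2}{2v(t)}.$$

This is in essence the rough full-link approximation of [16]. The bound of [18, Corollary 3.5] lies between $J_0(b)$ and $J(b)$. It is therefore within the factor $\kappa$ of the truth even when it is not tight.

The sign condition in Assumption 2.3 was used to align the windows. The next result, proved in the Appendix, shows that no efficiently computable exact formula exists without it, unless P = NP.

**Proposition 3.8.** *Let the input be a Brownian motion with an arbitrary rational covariance matrix. Deciding whether $J(1)$ is at most a given rational number is NP-hard, even for open networks in which all other queues feed directly into queue $i$.*

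## 4. Examples

Since $\kappa=\max_\ell\kappa(v_\ell)$, the source types below may be mixed freely. We first evaluate (2) in the self-similar case.

**Lemma 4.1.** *If $V(t)=t^{2H}\Sigma$, then*

$$J_0(b)=\frac1{2H^{2H}}\Bigl(\frac b{1-H}\Bigr)^{2-2H}\sup_{w\in W}\frac{(w\cdot d)_+^{2H}}{w^{\mathrm T}\Sigma w}.\tag{14}$$

*When $w^{\mathrm T}\Sigma w=0$, the ratio is read as $\infty$ if $w\cdot d\ge0$, and as $0$ otherwise.*

*Proof.* The right side is (2) with the infimum and supremum exchanged, so it is at most $J_0(b)$. Suppose it is less than $\lambda^2/2$, where $\lambda>0$. Then

$$F(t,w):=b+t\,w\cdot d-\lambda t^H(w^{\mathrm T}\Sigma w)^{1/2}$$

satisfies $\inf_tF(t,w)<0$ for every $w\in W$. The function $F$ is continuous, convex in $t$ and concave in $w$, and $W$ is compact. By Sion's minimax theorem there is a $t$ with $\max_wF(t,w)<0$. Hence $J_0(b,t)\le\lambda^2/2$. ∎

**4.1. Brownian motion.** For $v(t)=t$, the choice $\zeta=A(0,t)/t$ in (5) gives $\kappa=1$. So $J=J_0$, and Proposition 3.1 and Lemma 4.1 yield the following.

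**Corollary 4.2.** *Consider a stationary reflected Brownian motion in an orthant of any dimension, with reflection matrix $\mathrm{Id}-P^{\mathrm T}$ and drift $-d$ as in* (O). *If its covariance matrix $\Sigma$ has nonnegative entries, then, with the convention of Lemma 4.1,*

$$\lim_{b\to\infty}-\frac1b\log\mathbb P(Q_i>b)=\sup_{w\in W}\frac{2(w\cdot d)_+}{w^{\mathrm T}\Sigma w}.$$

For the tandem this equals $2c_2$ if $c_1\ge2c_2$, and $c_1^2/(2(c_1-c_2))$ otherwise, in agreement with [18, Section 4.1].

**4.2. Fractional Brownian motion.** Let $v(t)=t^{2H}$. Norros, Valkeila and Virtamo [22] construct a linear functional $M_t$ of $A$, the fundamental martingale, such that $\mathbb E[M_tA(0,s)]=s$ for $s\in[0,t]$ and $\mathbb EM_t^2=\kappa_Ht^{2-2H}$, where

$$\kappa_H:=\frac{\Gamma(3/2-H)}{2H\,\Gamma(H+1/2)\,\Gamma(3-2H)}.$$

Taking $\zeta=M_t/t$ gives $\kappa(v)\le\kappa_H$ for every $H\in(0,1)$. The Appendix proves the following bound.

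**Lemma 4.3.** *For $H\in[1/2,1)$, $\kappa_H<1.02$.*

Thus (2) is accurate to 2% in every network fed by long-range dependent fBm's, with equal or different Hurst parameters. For a common Hurst parameter, Proposition 3.1 shows that (14) also gives the large-buffer exponent to the same accuracy.

**4.3. M/G/∞ input.** Let sessions arrive at rate $\lambda$ and transmit at unit rate for a random time $D$. The traffic rate then has covariance function $r(u)=\lambda\mathbb E(D-u)_+$, which is convex. The next result therefore covers the Gaussian counterpart of M/G/∞ input, whether $D$ is light-tailed or heavy-tailed. It also covers integrated Ornstein–Uhlenbeck input.

**Proposition 4.4.** *Let $v(t)=\sigma^2t+2\int_0^t(t-u)r(u)\,du$, where $r$ is convex on $(0,\infty)$, integrable near $0$, and decreases to $0$. Then $\kappa(v)<1.09$.*

*Proof.* We first treat sessions of fixed length, $r(u)=(D-u)_+$ and $\sigma=0$. By scaling we may take $D=1$. Then $A(0,s)$ is the white-noise integral of

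$$\psi_s(a):=\bigl|[a,a+1]\cap[0,s]\bigr|.$$

Fix $t$, and let $e$ be the indicator function of $[-1,0]$. Choose $\varphi=\alpha e+\beta\psi_t$ so that $\langle\varphi,e\rangle=1$ and $\langle\varphi,\psi_t\rangle=t$ in $L^2(\mathbb R)$. Direct calculation gives:

| | $\langle e,\psi_t\rangle$ | $v(t)=\langle\psi_t,\psi_t\rangle$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|
| $t\le1$ | $t-t^2/2$ | $t^2-t^3/3$ | $\dfrac2{8-3t}$ | $\dfrac6{t(8-3t)}$ |
| $t\ge1$ | $1/2$ | $t-1/3$ | $\dfrac{6t-4}{12t-7}$ | $\dfrac{12t-6}{12t-7}$ |

The derivative of $s\mapsto\langle\varphi,\psi_s\rangle$ is $\rho(s):=\int_{s-1}^s\varphi(a)\,da$. On $(0,\min(1,t))$ the function

$$\rho'(s)=\beta(\min(1,t-s)-s)-\alpha$$

is decreasing. On $(1,t)$ we have $\rho'(s)=\beta(\psi_t(s)-1)\le0$. So $\rho$ is first nondecreasing and then nonincreasing on $[0,t]$. Since $\rho(0)=1$ and $\int_0^t\rho=t$, it follows that $\langle\varphi,\psi_s\rangle\ge s$ on $[0,t]$.

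The white-noise integral of $\varphi/t$ is therefore admissible in (5). As $\|\varphi\|^2=\alpha+\beta t$,

$$\frac{v(t)\|\varphi\|^2}{t^2}=\begin{cases}\dfrac{24-8t}{24-9t},&t\le1,\\[2mm]1+\dfrac{(3t-2)^2}{3t^2(12t-7)},&t\ge1.\end{cases}$$

The first expression is at most $16/15$. The second is largest at $t=1+\sqrt2/3$, where its value is $\kappa_0=1.0842\ldots$

In general $r(u)=\int(D-u)_+\,\nu(dD)$ for some measure $\nu$. Hence $v(t)=\sigma^2t+\int v_D(t)\,\nu(dD)$, where $v_D$ is the variance function for sessions of length $D$. We can write

$$A(0,s)=\sigma B(s)+\iint\bigl|[a,a+D]\cap[0,s]\bigr|\,\mathcal N(da,dD),$$

where $B$ is a Brownian motion and $\mathcal N$ is an independent white noise of intensity $da\,\nu(dD)$. Let $\varphi_D$ be the admissible kernel just constructed, rescaled to length $D$, so that $\|\varphi_D\|^2\le\kappa_0/v_D(t)$. Then

$$\zeta:=\frac1{v(t)}\Bigl(\sigma B(t)+\iint v_D(t)\varphi_D(a)\,\mathcal N(da,dD)\Bigr)$$

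is admissible in (5), and $\mathbb E\zeta^2\le\kappa_0/v(t)$. ∎

## 5. Large buffers and non-Gaussian sources

Lemmas 3.2 and 3.4 do not involve the law of the input. For short-range dependent traffic, straight lines are the cheapest paths on large time scales, and the two bounds meet.

**5.1. Analysis.** We keep Assumption 2.1 and replace Assumption 2.3 by the following hypothesis. The input is

$$X=\sum_{\ell=1}^Na_\ell A_\ell,\qquad a_\ell\in\mathbb R_+^K,$$

where the $A_\ell$ are independent centered real processes. As $b\to\infty$, each family $A_\ell(b\,\cdot)/b$ satisfies an LDP in the one-dimensional version of $\Omega$, with speed $b$ and good rate function

$$I_\ell(f)=\int_{-\infty}^0\Lambda_\ell^*(f'(s))\,ds,\tag{15}$$

which is infinite unless $f$ is locally absolutely continuous. Here $\Lambda_\ell:\mathbb R\to[0,\infty)$ is convex with $\Lambda_\ell(0)=0$, and $\Lambda^*_\ell$ is its Legendre transform. This is the standard description of short-range dependent traffic, with $\Lambda_\ell$ the limiting log moment generating function; see [10] for sufficient conditions.

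**Theorem 5.1.** *The limit $\lim_{b\to\infty}-b^{-1}\log\mathbb P(q(X)>b)$ exists and equals*

$$\theta^*:=\sup\Bigl\{z_i:\ z\in\mathcal W,\ \sum_\ell\Lambda_\ell(z\cdot a_\ell)\le z\cdot d\Bigr\}.\tag{16}$$

*Moreover, with $\gamma(r):=g(\sum_\ell r_\ell a_\ell-d)$ for $r\in\mathbb R^N$,*

$$\theta^*=\inf_{r:\,\gamma(r)>0}\ \frac{\sum_\ell\Lambda_\ell^*(r_\ell)}{\gamma(r)}.\tag{17}$$

*Proof.* By independence, the scaled sources satisfy a joint LDP with rate function $\sum_\ell I_\ell(f_\ell)$. By (4) and the continuity of $q$, it suffices to bound this function from below on $\{q\ge1\}$, and its infimum over $\{q>1\}$ from above. Here $q$ is evaluated at $\sum_\ell a_\ell f_\ell$.

*Lower bound.* Suppose that all $I_\ell(f_\ell)$ are finite and $q\ge1$. Fenchel's inequality and $\Lambda_\ell^*\ge0$ give

$$\theta f_\ell(u-t,u)\le I_\ell(f_\ell)+t\Lambda_\ell(\theta)\qquad(\theta\in\mathbb R,\ u\le0,\ t>0).\tag{18}$$

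Taking $|\theta|$ large and $t$ small shows that $f_\ell$ is uniformly continuous. Take $t$ from Lemma 3.2, and let $z$ be feasible in (16). Since $z\ge0$ and $a_\ell\ge0$, (18) yields

$$z_i\le z\cdot x(t)\le\sum_\ell(z\cdot a_\ell)\sup_{u\le0}f_\ell(u-t,u)-t\,z\cdot d\le\sum_\ell I_\ell(f_\ell).$$

So the cost is at least $\theta^*$.

*Upper bound.* Let $\gamma(r)>0$. Give $f_\ell$ slope $r_\ell$ on $[-t,0]$ and slope zero before. By Lemma 3.4, $q\ge t\gamma(r)$, and the cost is $t\sum_\ell\Lambda^*_\ell(r_\ell)$. Letting $t\downarrow1/\gamma(r)$ shows that the infimum over $\{q>1\}$ is at most the right side of (17).

It remains to show that this right side is at most $\theta^*$. Let $\theta>\theta^*$. No vector $\theta w$ with $w\in W$ is feasible in (16). By compactness of $W$, convex duality and Sion's minimax theorem,

$$\begin{aligned}0&<\min_{w\in W}\Bigl(\sum_\ell\Lambda_\ell(\theta w\cdot a_\ell)-\theta w\cdot d\Bigr)\\&=\min_{w\in W}\sup_r\Bigl(\theta w\cdot\Bigl(\sum_\ell r_\ell a_\ell-d\Bigr)-\sum_\ell\Lambda_\ell^*(r_\ell)\Bigr)\\&=\sup_r\Bigl(\theta\gamma(r)-\sum_\ell\Lambda_\ell^*(r_\ell)\Bigr).\end{aligned}$$

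Hence some $r$ has $\gamma(r)>0$ and a ratio in (17) below $\theta$. ∎

Formula (17) says that, in every network considered here, the exponent is obtained from scenarios in which all sources switch to constant rates at the same moment. Filling other queues in advance brings no gain.

**5.2. Generalized processor sharing.** Consider one GPS link with $K$ independent classes, whose arrival processes have limiting log moment generating functions $M_1,\dots,M_K$. The cumulative capacity may also be random, independent of the arrivals, with limiting log moment generating function $M_0$. For a constant rate $c$ we have $M_0(\theta)=c\theta$. Suppose that the centered arrival processes and the negative of the centered capacity satisfy the hypothesis of Section 5.1. For stability we need only that the total mean arrival rate is less than the mean capacity.

**Corollary 5.2.** *For any number of classes, the large-buffer exponent of class $i$ is*

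$$\sup\Bigl\{z_i:\ z\in\mathbb R_+^K,\ \ z_j\le\phi\cdot z\ \text{ for }j\ne i,\ \ \sum_{j=1}^KM_j(z_j)+M_0(-\phi\cdot z)\le0\Bigr\}.$$

*Proof.* Apply Theorem 5.1 with $p_{jk}=\phi_k$. Class $j$ is a source whose vector $a_\ell$ is the $j$th unit vector. The negative of the centered capacity is a source with $a_\ell=\phi$. The centering terms cancel against $z\cdot d$. ∎

For independent Gaussian classes in the many-sources scaling, (2) becomes

$$J_0(b)=\inf_{t>0}\ \sup_{w\in W}\frac{\bigl(b+t\sum_jw_j(\phi_jc-\mu_j)\bigr)_+^2}{2\sum_jw_j^2v_j(t)},$$

where $W=\{w\ge0:\ w_i=1,\ w_j\le\phi\cdot w\text{ for }j\ne i\}$. The guarantees of Section 4 hold whatever the number of classes.

**5.3. Discussion.** For two classes and a constant rate, the constraint in Corollary 5.2 for class 1 reads

$$M_1(z_1)+\min_{0\le z_2\le z_1}\bigl(M_2(z_2)+(z_1-z_2)\phi_2c\bigr)\le cz_1.$$

The minimum describes class 2 after shaping by a link of rate $\phi_2c$, as in the known two-class solution (see [26]). In an intree, similar minimizations can be carried out one link at a time, as in [5]. Theorem 5.1 replaces this recursion by a single convex program, which remains valid when routes split, merge again or form cycles.

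The method does not cover random service rates at interior links. Their fluctuations enter a link and its successors with opposite signs, which violates the sign condition. Nor does it cover classes that are routed separately after a priority or GPS link, since such networks are not of the form (3) with $P\ge0$. For non-Brownian Gaussian inputs, the exact position of $J(b)$ in $[J_0(b),\kappa J_0(b)]$ is not determined here.

## Appendix

**Proof of Proposition 2.2.** Consider an open network. Put $y:=(\mathrm{Id}-P^{\mathrm T})^{-1}d$ and $\pi:=(\mathrm{Id}-P^{\mathrm T})^{-1}\mathbf 1$. Define

$$Y^0:=-(\mathrm{Id}-P^{\mathrm T})^{-1}\xi,\qquad Y_j^{n+1}(t):=\sup_{s\le t}\bigl(-\xi_j(s)+(P^{\mathrm T}Y^n)_j(s)\bigr).\tag{19}$$

Since $Y^0=-\xi+P^{\mathrm T}Y^0$, the sequence increases with $n$.

Take any $\delta>0$ with $\delta\pi\le y$, and $B$ such that $|\omega_j(s)|\le B+\delta|s|$ for all $j$ and $s$. The function

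$$U(s):=ys+\pi(B+\delta|s|)$$

is nondecreasing on $(-\infty,0]$, and satisfies $Y^0\le U$ and $-\xi+P^{\mathrm T}U\le U$. Hence $Y^n\le U$ for all $n$. The limit $Y$ is finite, nondecreasing and a fixed point of (19). Since $Y^0\le Y\le U$ and $\delta$ is arbitrarily small, $Y(s)/s\to y$ as $s\to-\infty$.

The fixed-point equation implies that the jump $\Delta$ of $Y$ at any time satisfies $0\le\Delta\le P^{\mathrm T}\Delta$. So $\Delta=0$, and $Y$ is continuous. Put $Q:=\xi+(\mathrm{Id}-P^{\mathrm T})Y$. Then $Y_j$ is the running supremum of $Y_j-Q_j$, which gives $Q\ge0$ and (3). Since $Y_j(s)\to-\infty$, queue $j$ is empty at arbitrarily remote times.

If the suprema in (19) are restricted to $s\ge-r$, the same iteration produces the solution started empty at $-r$, which is unique [11]. The iterates increase in both $n$ and $r$, so the two limits may be exchanged. This proves the convergence as $r\to\infty$.

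By induction, $Y_j^n(t)$ is a convex function of $\omega$, and hence so is $Y_j(t)$. The constant $B$ can be chosen uniformly on a neighborhood of any $\omega$. A convex function on a Banach space that is locally bounded above is continuous. Thus $\omega^n\to\omega$ implies pointwise convergence of the corresponding $Y$. By monotonicity and continuity in $t$, the convergence is locally uniform. This settles case (O).

In case (G), choose $T$ with $Z(-T)=0$ for the input $\omega$. By what we have just proved for the merged network, the contents of $C$ at time $-T$ under $\omega^n$ tend to zero, and the net inputs to $C$ converge uniformly on $[-T,0]$. The Lipschitz property of the GPS map gives $q(\omega^n)\to q(\omega)$. ∎

**Proof of Proposition 3.8.** The inequalities (8) and Proposition 3.1 did not use the sign condition, so $J(1)$ exists. Given positive integers $a_1,\dots,a_n$, it is NP-complete to decide whether $a\cdot x=0$ for some nonzero $x\in\{0,\pm1\}^n$ [25]. Put

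$$M:=|a|^2+1,\qquad S:=M\,\mathrm{Id}-aa^{\mathrm T},\qquad R:=\max_{x\in\{0,\pm1\}^n\setminus\{0\}}\frac{x^{\mathrm T}Sx}{|x|^2}.$$

The matrix $S$ is positive definite. We have $R=M$ if a solution exists, and $R\le M-1/n$ otherwise.

Let $B$ be a Brownian motion with covariance matrix $S$. Take $2n$ upstream queues with inputs $\pm B_1,\dots,\pm B_n$ and $d_j=1$, all routed entirely to queue $i$. Give queue $i$ no input of its own, and put $d_i=\varepsilon-2n$, where $\varepsilon:=1/(2nM)$. This network is open. It suffices to prove

$$\frac2R\le J(1)\le\frac2{(1-\varepsilon)R},\tag{20}$$

since then $J(1)\le2/(M-1/(2n))$ holds exactly when a solution exists.

Let $F$ be the total upstream content. Summing (3) over all queues gives

$$(F+Q_i)(s,t)=-\varepsilon(t-s)+Y_i(s,t).\tag{21}$$

A path $f$ of $B$ with $f'=S^{1/2}\varphi$ has cost $I=\frac12\int|\varphi|^2$.

Suppose that $Q_i(0)\ge1$, and let $-t$ be the last zero of $Q_i$. By (21), $F(-t)\ge1$. Write each upstream content at time $-t$ as the net input since the start of its busy period. Then

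$$F(-t)=\int_{-\infty}^{-t}\bigl(x(u)\cdot f'(u)-k(u)\bigr)\,du,$$

where $k(u)$ counts the busy periods that cover $u$, $x(u)\in\{0,\pm1\}^n$, and $|x(u)|^2\le k(u)$. The integrand is at most $\sqrt{Rk}\,|\varphi|-k\le R|\varphi|^2/4$. Hence $I\ge2/R$.

Conversely, let $x$ attain $R$, and put $k:=|x|^2$. Let $f'=(2/R)Sx$ on an interval of length $\tau$, and $f'=0$ elsewhere. The cost is $2k\tau/R$. The $k$ queues selected by $x$ receive total net input $k\tau$, so at the end of the interval $F$ has a value $F_0\ge k\tau$. A time $F_0$ later all upstream queues are empty, and (21) gives $Q_i\ge(1-\varepsilon)k\tau$. Place the interval so that this happens at time 0, and let $k\tau\downarrow1/(1-\varepsilon)$. This proves (20). ∎

**Proof of Lemma 4.3.** By the duplication formula,

$$\kappa_H=\frac{\sqrt\pi\,2^{2H-3}}{H\,\Gamma(H+1/2)\,\Gamma(2-H)},$$

and in particular $\kappa_{3/4}<1.0171$. Put $u:=H-3/4\in[-1/4,1/4]$. The product formula for the gamma function gives

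$$\log\frac{\Gamma(5/4+u)\,\Gamma(5/4-u)}{\Gamma(5/4)^2}=-\sum_{n\ge0}\log\Bigl(1-\frac{u^2}{(n+5/4)^2}\Bigr)\ge1.19\,u^2.$$

Therefore

$$\log(\kappa_H/\kappa_{3/4})\le u\log4-\log(1+4u/3)-1.19\,u^2.$$

For $u\le0$, use $-\log(1+z)\le-z+2z^2/3$ on $[-1/3,0]$; the right side is then at most 0. For $u\ge0$, use $-\log(1+z)\le-z+z^2/2$; the right side is then at most $0.053u-0.3u^2<0.0024$. Hence $\kappa_H<1.0171\,e^{0.0024}<1.02$. ∎

## References

[1] Addie, R., Mannersalo, P. and Norros, I. (2002). Most probable paths and performance formulae for buffers with Gaussian input traffic. *European Trans. Telecommunications* **13** 183–196.

[2] Bertsimas, D., Paschalidis, I. and Tsitsiklis, J. (1999). Large deviations analysis of the generalized processor sharing policy. *Queueing Systems* **32** 319–349.

[3] Botvich, D. and Duffield, N. (1995). Large deviations, the shape of the loss curve, and economies of scale in large multiplexers. *Queueing Systems* **20** 293–320.

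[4] Burchard, A. and Liebeherr, J. (2018). A general per-flow service curve for GPS. arXiv:1804.08034.

[5] Chang, C.-S. (1995). Sample path large deviations and intree networks. *Queueing Systems* **20** 7–36.

[6] Chen, H. and Mandelbaum, A. (1991). Discrete flow networks: bottleneck analysis and fluid approximations. *Math. Oper. Res.* **16** 408–446.

[7] Dai, J. G. and Miyazawa, M. (2011). Reflecting Brownian motion in two dimensions: exact asymptotics for the stationary distribution. *Stochastic Systems* **1** 146–208.

[8] Deuschel, J.-D. and Stroock, D. (1989). *Large Deviations*. Academic Press.

[9] Dupuis, P. and Ramanan, K. (1998). A Skorokhod problem formulation and large deviation analysis of a processor sharing model. *Queueing Systems* **28** 109–124.

[10] Ganesh, A. and O'Connell, N. (2002). A large deviation principle with queueing applications. *Stochastics Stochastics Rep.* **73** 25–35.

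[11] Harrison, J. M. and Reiman, M. (1981). Reflected Brownian motion on an orthant. *Ann. Probab.* **9** 302–308.

[12] Kella, O. and Whitt, W. (1996). Stability and structural properties of stochastic storage networks. *J. Appl. Probab.* **33** 1169–1180.

[13] Kotopoulos, C. and Mazumdar, R. (2002). Buffer occupancy and delay asymptotics in multi-buffered systems with generalized processor sharing handling a large number of independent traffic streams. Preprint.

[14] Le Boudec, J.-Y. and Thiran, P. (2001). *Network Calculus*. Springer.

[15] Majewski, K. (1998). Large deviations of the steady-state distribution of reflected processes with applications to queueing systems. *Queueing Systems* **29** 351–381.

[16] Mandjes, M., Mannersalo, P. and Norros, I. (2007). Gaussian tandem queues with an application to dimensioning of switch fabric interfaces. *Computer Networks* **51** 781–797.

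[17] Mandjes, M., Mannersalo, P., Norros, I. and van Uitert, M. (2006). Large deviations of infinite intersections of events in Gaussian processes. *Stochastic Process. Appl.* **116** 1269–1293.

[18] Mandjes, M. and van Uitert, M. (2005). Sample-path large deviations for tandem and priority queues with Gaussian inputs. *Ann. Appl. Probab.* **15** 1193–1226.

[19] Mandjes, M. and van Uitert, M. (2005). Sample-path large deviations for generalized processor sharing queues with Gaussian inputs. *Performance Evaluation* **61** 225–256.

[20] Miyazawa, M. (2019). Markov modulated fluid network process: tail asymptotics of the stationary distribution. arXiv:1912.05177.

[21] Norros, I. (1999). Busy periods of fractional Brownian storage: a large deviations approach. *Adv. Performance Analysis* **2** 1–19.

[22] Norros, I., Valkeila, E. and Virtamo, J. (1999). An elementary approach to a Girsanov formula and other analytical results on fractional Brownian motions. *Bernoulli* **5** 571–587.

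[23] Parekh, A. and Gallager, R. (1993). A generalized processor sharing approach to flow control in integrated services networks: the single-node case. *IEEE/ACM Trans. Networking* **1** 344–357.

[24] Ramanan, K. (2006). Reflected diffusions defined via the extended Skorokhod map. *Electron. J. Probab.* **11** 934–992.

[25] Woeginger, G. and Yu, Z. (1992). On the equal-subset-sum problem. *Inform. Process. Lett.* **42** 299–302.

[26] Zhang, Z.-L. (1998). Large deviations and the generalized processor sharing scheduling for a multiple-queue system. *Queueing Systems* **28** 349–376.

[27] Zubeldia, M. and Mandjes, M. (2021). Large deviations for acyclic networks of queues with correlated Gaussian inputs. *Queueing Systems* **98** 333–371. arXiv:2008.12999.
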